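\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\bar}{\overline}

\title{The least elements of the derived sets of the Pisot numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the growth of the derived sets of the Pisot numbers up to a bounded error: for every $k\ge2$, the least element of the $k$th derived set lies between $k/2-12$ and $k/2+1$.
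\end{abstract}

\maketitle

\section{Introduction}

A \textbf{Pisot number} is a real algebraic integer $\theta>1$ whose other conjugates have modulus less than $1$. Salem \cite{Sal44} proved that the set $S$ of Pisot numbers is closed. Put $S^{(0)}=S$, and define the \textbf{$k$th derived set} $S^{(k)}$ to be the set of limit points of $S^{(k-1)}$. All of these sets are nonempty, and a problem going back to Dufresnoy and Pisot asks how fast their least elements grow. The first three values \cite{Sie44,DP55,GH65} are
\[
\min S=1.32471\dots,\qquad \min S^{(1)}=\frac{1+\sqrt5}{2},\qquad \min S^{(2)}=2 .
\]
Boyd and Mauldin \cite{BM96} describe the order type of $S$ and give further background.

Dufresnoy and Pisot \cite{DP53} showed that $\min S^{(k)}\ge k^{1/4}$, and Boyd \cite{Boy79} raised this bound to $k^{1/2}$. In the other direction, Bertin \cite{Ber80} proved that
\begin{equation}\label{eq:bertin}
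\frac{n+\sqrt{n^2+4}}2\in S^{(2n-1)}\quad\text{and}\quad n+1\in S^{(2n)}\qquad(n\ge1).
\end{equation}
These are the smallest known elements of their derived sets, and McKee and Smyth \cite{MS05} have shown that they arise from graphs. We prove that they are optimal up to an additive constant.

\begin{theorem}\label{thm:main}
Every $\theta\in S^{(k)}$ satisfies $\theta\ge(k-23)/2$. Hence, for all $k\ge2$,
\[
\frac k2-12<\min S^{(k)}\le\frac k2+1 .
\]
\end{theorem}

The proof attaches to $\theta\in S^{(k)}$ a polynomial in $k$ further variables with no zeros in a polydisc, and bounds the dimension of its Newton polytope by a descent. For integer polynomials the same descent gives an exact result.

\begin{theorem}\label{thm:polydisc}
Let $P\in\Z[w_1,\dots,w_k]$ be irreducible, with no zero in the open unit polydisc, and put $n=|P(0)|$. Then the Newton polytope of $P$ has dimension at most $2n$. This bound is attained for every $n\ge2$.
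\end{theorem}

Several of our tools are classical. The passage to several variables combines the compactness method of Salem, Dufresnoy and Pisot (see \cite{Pis64}) with a form of Asano's contraction \cite{Asa70}. The descent uses Salem's polynomials $Q\pm Q^*$ \cite{Sal45}, whose interlacing zeros are studied in \cite{MS12}, and Hansen's extension of the Sylvester--Gallai theorem \cite{Han65}.

We have not optimised the constant $23$, and we do not decide whether the numbers \eqref{eq:bertin} are the exact minima when $k\ge3$.

\section{Preliminaries}

\subsection{Polynomials and their slices}

Write $\T$ for the unit circle and $\D$ for the open unit disc. Let $\cO$ be the unique factorisation domain obtained from $\Z[z]$ by inverting $z$ and all cyclotomic polynomials. Given a lattice $\Gamma\cong\Z^k$, we work with Laurent polynomials
\[
P=\sum_{\gamma\in\Gamma}P_\gamma w^\gamma\in\cO[\Gamma].
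\]
We call $P_0$ the \textbf{constant term} of $P$. The \textbf{dimension} $\dim P$ is that of the convex hull of the support of $P$ in $\Gamma\otimes\R$. Put $\bar P(z,w)=P(1/z,1/w)$.

The \textbf{Mahler measure} $M(P)$ is the geometric mean of $|P|$ over $\T^{k+1}$. It is at least $1$ when $P\ne0$, and the elements of $\cO$ of measure $1$ are the units. An irreducible $P$ with positive dimension and measure $1$ is called \textbf{cyclotomic}. By Kronecker's theorem in several variables \cite{Boy81,Smy81}, such a $P$ is a unit multiple of some $\Phi_n(z^jw^\gamma)$. The \textbf{core} of $P$ is $P$ divided by all its cyclotomic factors, and $\rho(P)$ denotes the dimension of the core.

Two polynomials are called \textbf{coprime} if they have no common factor of positive dimension. If $\Lambda\subseteq\Gamma$ then $\cO[\Gamma]$ is free over $\cO[\Lambda]$, so coprimality is unaffected by enlarging the lattice. The same is then true of $\rho$, and it is true of $M$.

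In analytic statements, $z$ stands for an arbitrary transcendental point of $\T$, so that $\Q(z)$ is a subfield of $\C$. The \textbf{torus} is the set of $w\in\T^k$. Since geometric means are superadditive, for elements of $\Q(z)$ we have
\begin{equation}\label{eq:super}
|a|\ge\sum_i|a_i|\quad\Longrightarrow\quad M(a)\ge\sum_iM(a_i).
\end{equation}

A \textbf{weight} is a homomorphism $\lambda:\Gamma\to\R$; it is \textbf{generic} if it is injective. We say that $P$ is \textbf{$\lambda$-positive} if $P_0\neq0$ and $\lambda$ is positive on the rest of the support. Factors of such a $P$ will be normalised, by monomials, to be $\lambda$-positive too. Put
\[
\Omega_\lambda=\{\xi e^{-s\lambda}:\xi\in\T^k,\ s>0\},\qquad\text{where }(\xi e^{-s\lambda})^\gamma=\xi^\gamma e^{-s\lambda(\gamma)}.
\]

For an integer weight $\ell$, the \textbf{slices} of $P$ are the functions $t\mapsto P(\xi t^\ell)$ with $\xi\in\T^k$. Taking a resultant in $t$ shows that the slices of two coprime polynomials have no common nonzero root, for almost all $\xi$. A complex Laurent polynomial is \textbf{toral} if, for some integer weight $\ell$, it is a monomial times an $\ell$-positive polynomial whose slices have all their zeros on $\T$.

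\begin{lemma}\label{lem:toral}
Let $Y$ and $R$ be complex Laurent polynomials, with $R$ a product of toral ones. If $Y/R$ is integrable on the torus then $R$ divides $Y$.
\end{lemma}

\begin{proof}
Treating one factor at a time, we may assume that $R$ is toral. If the reduced denominator of $Y/R$ were not a monomial, then almost every slice of $Y/R$ would have a pole on $\T$. This contradicts Fubini's theorem.
\end{proof}

\subsection{Stable polynomials}

We call $P$ \textbf{stable} if it is $\lambda$-positive for some $\lambda$ and $M(P)=M(P_0)$. A stable polynomial is \textbf{strict} if $P$ and $\bar P$ are coprime.

\begin{lemma}\label{lem:stable}
Let $P$ be $\lambda$-positive. Then $M(P)\ge M(P_0)$, and $P$ is stable if and only if it has no zero on $\Omega_\lambda$. In particular, factors of stable polynomials are stable.
\end{lemma}

\begin{proof}
For a weight $x$, let $N(x)$ be the mean of $\log|P(\xi e^{-x})|$ over $\xi\in\T^k$. This Ronkin function is convex, and it is affine on a connected open set precisely when $P$ has no zeros over that set \cite{PR04}. Let $K$ be the open cone of weights for which $P$ is positive. Far along any ray of $K$ we have $N=\log|P_0|$, so $N(0)\ge\log|P_0|$. If equality holds then $N$ is constant on $K$, and $P$ has no zeros over $K$. Conversely, if $P$ has no zero on $\Omega_\lambda$, then $N$ is affine, and so constant, on the ray through $\lambda$. Now integrate over $z$; Hurwitz's theorem removes the exceptional null set.
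\end{proof}

\begin{lemma}\label{lem:face}
Let $P$ be stable, and let $\ell$ be an integer weight that is nonnegative on its support. Write $P=P^{(0)}+\dots+P^{(n)}$ according to $\ell$-degree, and suppose that $n\ge1$ and $P^{(n)}\ne0$.
\begin{enumerate}
\item $P^{(0)}$ is stable, and $|P^{(j)}|\le\binom nj|P^{(0)}|$ on the torus.
\item If $P$ is strict or irreducible then $P^{(0)}$ is strict.
\item If $P$ is strict then $|P^{(n)}|\not\equiv|P^{(0)}|$ on the torus.
\item If $P^{(0)}$ is strict and $|P^{(n)}|\not\equiv|P^{(0)}|$, then $P^{(0)}+P^{(n)}$ is strict.
\end{enumerate}
\end{lemma}

\begin{proof}
Jensen's formula gives $M(P)\ge M(P^{(0)})\ge M(P_0)$, so both inequalities are equalities. Hence almost every slice of $P$ has no zero in $\D$, and (1) follows.

Let $R$ be an irreducible common factor of $P^{(0)}$ and its conjugate, of positive dimension. Up to monomials both $R$ and $\bar R$ are stable, so they are toral. By (1) and Lemma~\ref{lem:toral} they divide $P$. Thus $P$ is not strict. It is also reducible, since $R$ is $\ell$-homogeneous and $P$ is not. This proves (2).

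If $|P^{(n)}|\equiv|P^{(0)}|$, then almost every slice of $P$ has all its zeros on $\T$, where they are shared with $\bar P$. This proves (3).

For (4), put $P'=P^{(0)}+P^{(n)}$. We have $|P^{(n)}|<|P^{(0)}|$ almost everywhere, so almost every slice of $P'$ has all its zeros outside the closed disc. Hence $P'$ is stable, and a common factor of $P'$ and its conjugate is $\ell$-homogeneous. Such a factor divides $P^{(0)}$ and its conjugate, so it has dimension $0$.
\end{proof}

\begin{corollary}\label{cor:affine}
If there is a strict polynomial of dimension $k$ with constant term $\nu$, then there is one whose support lies in $\{0,1\}^k$.
\end{corollary}

\begin{proof}
Take such a polynomial with as few terms as possible. Choose $k$ facets of its Newton polytope that contain $0$ and have independent normals. By Lemma~\ref{lem:face} and minimality, each normal takes just two values on the support, and we scale these to be $0$ and $1$. Together the normals embed the lattice generated by the support in $\Z^k$.
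\end{proof}

\section{Polynomials attached to the derived sets}

For $\theta\in S$, put $\nu_\theta=\prod(1-\theta'z)$, the product being over the conjugates $\theta'$ of $\theta$. Let $\cF_\theta$ be the set of rational functions $f\in\Z[[z]]$ such that $|f|\le1$ on $\T$ and $(1-\theta z)f$ is holomorphic in $\D$. By Fatou's lemma on rational power series, $\nu_\theta f\in\Z[z]$ for each such $f$.

We use the following standard compactness property \cite{Sal44,Pis64}. If $\theta_n\to\theta$ in $S$ and $f_n\in\cF_{\theta_n}$, then along a subsequence $(1-\theta_nz)f_n\to(1-\theta z)f$ locally uniformly in $\D$, for some $f\in\cF_\theta$. In particular, each Taylor coefficient of $f_n$ eventually equals that of $f$.

\begin{lemma}\label{lem:isolated}
Let $\varphi$ and $\varphi_n$ be complex rational functions with $|\varphi|=1$ and $|\varphi_n|\le1$ on $\T$. Suppose that each $\varphi_n$ has at most one pole in $\D$, counted with multiplicity, and that the order of $\varphi-\varphi_n$ at $0$ tends to infinity. Then $\varphi_n=\varphi$ for all large $n$.
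\end{lemma}

\begin{proof}
Let $\varphi$ have $N$ zeros in $\D$, and let $p_n$ be the monic polynomial whose roots are the poles in $\D$ of $\varphi$ and of $\varphi_n$. For $t>1$, Rouch\'e's theorem shows that $p_n(t\varphi-\varphi_n)$ has at most $N+1$ zeros in $\D$. By Hurwitz's theorem the same holds at $t=1$, unless $\varphi_n=\varphi$.
\end{proof}

\begin{proposition}\label{pro:lift}
If $\theta\in S^{(k)}$, then there is a strict polynomial of dimension $k$ with constant term $\nu_\theta$.
\end{proposition}

\begin{proof}
The case $k=0$ is trivial. Suppose that the result holds for $k$, and let $\theta$ be the limit of distinct numbers $\theta_n\in S^{(k)}$. By Corollary~\ref{cor:affine} there are strict polynomials of dimension $k$ of the form
\[
Q_n=\nu_{\theta_n}F_n,\qquad F_n=\sum_{\gamma\in\{0,1\}^k}f_{n,\gamma}w^\gamma,\qquad f_{n,0}=1 .
\]
By Lemma~\ref{lem:stable} and Hurwitz's theorem, $F_n$ has no zero with $w\in\D^k$. Restricting to lines through the origin, we find that for $z\in\T$
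\begin{equation}\label{eq:lower}
|f_{n,\gamma}|\le1\qquad\text{and}\qquad|F_n(z,w)|\ge\bigl(1-\max_j|w_j|\bigr)^k\quad(w\in\D^k).
\end{equation}

Consider the $e\in\R^k$ such that $\operatorname{ord}_0f_{n,\gamma}+e\cdot\gamma\ge0$ for all $\gamma$ in the support. They form a nonempty polyhedron, which has a vertex because the support spans $\R^k$. Round the coordinates of a vertex up to integers $e_j$, and replace $w_j$ by $z^{e_j}w_j$. Now every $f_{n,\gamma}$ lies in $\cF_{\theta_n}$, and $\operatorname{ord}_0f_{n,\gamma}\le k$ for $k$ linearly independent $\gamma$.

Let $d_n$ be the degree of $Q_n$ in $z$, and put $G_n=z^{d_n}w_1\cdots w_k\bar Q_n/\nu_{\theta_n}$. The coefficients of $G_n$ lie in $\cF_{\theta_n}$, one of them is nonzero at $z=0$, and $|G_n|=|F_n|$ on the torus. Along a subsequence, $F_n$ and $G_n$ have limits $F$ and $G$, with $F_0=1$, $\dim F=k$ and $G\ne0$. Thus
\[
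Q=\nu_\theta(F+w_{k+1}G)
\]
has dimension $k+1$ and constant term $\nu_\theta$.

\begin{claim}
$Q$ is stable.
\end{claim}

For $w\in\D^k$, the function $(1-\theta_nz)F_n(z,w)$ has exactly one zero $z\in\D$, by \eqref{eq:lower} and a homotopy to $w=0$. Hence, for $w$ in the closed polydisc, it has at most one zero in $\D$ or vanishes identically. Thus $1/F_n$ (for $w\in\D^k$) and $G_n/F_n$ (for almost all $w\in\T^k$) have at most one pole in $\D$. After multiplication by a Blaschke factor, their bounds on $\T$ hold throughout $\D$, and so pass to the limit. We conclude that $F$ satisfies \eqref{eq:lower} and that $|G|\le|F|$ on the torus. Therefore $M(Q)=M(\nu_\theta F)=M(\nu_\theta)$.

\begin{claim}
$Q$ is strict.
\end{claim}

Write $F^{[j]}=F(z,w_1,\dots,w_j,0,\dots,0)=F^{[j-1]}+w_jE$, and similarly for $F_n$. Suppose that $|E|\equiv|F^{[j-1]}|$. Fix algebraically independent $w_1,\dots,w_{j-1}\in\T$, and apply Lemma~\ref{lem:isolated} to $\varphi=E/F^{[j-1]}$ and $\varphi_n=E_n/F_n^{[j-1]}$. It gives $|E_n|\equiv|F_n^{[j-1]}|$ for large $n$, contrary to Lemma~\ref{lem:face}(2) and (3). By Lemma~\ref{lem:face}(4) and induction on $j$, it follows that $\nu_\theta F$ is strict.

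It remains to exclude $|G|\equiv|F|$. In that case the same argument gives $G_n/F_n=G/F$ for large $n$. If $k=0$, then $G_n/F_n$ has a pole at $1/\theta_n$ unless $\theta_n+1/\theta_n\in\Z$. This is absurd, since the $\theta_n$ are distinct and bounded. If $k\ge1$ then, as $F_n$ and $G_n$ are coprime, $F_n$ is independent of large $n$. Its coefficients then have no poles in $\D$, so they lie in $\Z[z]$. Thus $F_n$ is an integer polynomial of measure $1$, and its cyclotomic factors contradict the strictness of $Q_n$.
\end{proof}

\subsection{Reduction to a bound on the dimension}

An element $\nu\in\cO$ is \textbf{of the first kind} if some unit multiple of it is an integer polynomial with no zero in $\D$. Then $M(\nu)$ is a positive integer, and all divisors of $\nu$ are of the first kind. It is \textbf{of the second kind} if some unit multiple is an integer polynomial with value $1$ at $0$ and exactly one zero in $\D$. Then $\nu$ is irreducible in $\cO$. In either case we call $\nu$ \textbf{admissible}, and we define its \textbf{height} by
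\[
h(\nu)=\begin{cases}2M(\nu)&\text{for the first kind,}\\ 2M(\nu)+4\min(M(\nu),6)&\text{for the second kind.}\end{cases}
\]

\begin{proposition}\label{pro:dim}
Let $\nu$ be admissible.
\begin{enumerate}
\item Every strict $Q$ with constant term $\nu$ satisfies $\dim Q+1\le h(\nu)$.
\item Every stable $P$ with constant term $\nu$ satisfies $\rho(P)\le h(\nu)$.
\end{enumerate}
\end{proposition}

The proof occupies Section~\ref{sec:descent}. We first deduce the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The polynomial $\nu_\theta$ is of the second kind and has measure $\theta$. Propositions~\ref{pro:lift} and~\ref{pro:dim} give $k+1\le2\theta+24$. The upper bound follows from \eqref{eq:bertin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polydisc}]
The polynomial $P$ is stable. Either $\dim P\le1$, or $\dim P=\rho(P)\le h(n)=2n$. For $n\ge2$, the polynomial
\[
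\sum_{I\subseteq\{1,\dots,2n\}}(n-|I|)\prod_{j\in I}w_j=\frac12\prod_{j=1}^{2n}(1+w_j)\cdot\sum_{j=1}^{2n}\frac{1-w_j}{1+w_j}
\]
has dimension $2n$ and no zero in the polydisc. It is primitive, and a factorisation would separate two of the variables and force $n(n-2)=(n-1)^2$. So it is irreducible.
\end{proof}

\section{The descent}\label{sec:descent}

\subsection{Constant terms}

The first lemma plays the part of a step of Euclid's algorithm.

\begin{lemma}\label{lem:euclid}
Let $\nu$ be admissible, and let $b\in\cO$ satisfy $0<|b|<|\nu|$. Then there is a monomial $\mu=\pm z^j$ such that $\nu+\mu b$ is admissible and $h(\nu+\mu b)\le h(\nu)-2$. If $\nu$ is of the first kind then so is $\nu+\mu b$.
\end{lemma}

\begin{proof}
Multiply $\nu$ and $b$ by a common unit, and $b$ by a further monomial $\pm z^j$. We may then assume that $\nu,b\in\Z[z]$, that $\nu$ is as in the definition of its kind, and that $\nu(0),b(0)\ge1$. If $\nu$ is of the first kind, then $|b/\nu|<1$ in $\D$, and $\nu-b$ has the required properties.

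Now let $\nu$ be of the second kind, and put $\theta=M(\nu)$. Replacing $z$ by $-z$ if necessary, we assume that $\nu(1/\theta)=0$. Write
\[
g=(1-\theta z)b/\nu=\sum_{j\ge0}g_jz^j .
\]
Then $|g|\le|\theta-z|$ on the closed disc, so $\sum g_j^2\le1+\theta^2$, and $g_0$ is an integer with $1\le g_0\le\theta$. By the theorems of Rouch\'e and Hurwitz, each of $\nu+zb$ and $\nu-b$ has at most one zero in $\D$.

If $\nu+zb$ has no zero in $\D$, then it is a unit and we are done. Otherwise it is of the second kind, and its zero $1/\theta_1$ satisfies
\[
\theta_1=\theta-g(1/\theta_1).
\]
The bound on $|g|$ rules out $\theta_1<-1$, so $\theta_1=M(\nu+zb)$. Hence $\mu=z$ works if $\theta_1\le\theta-1$, and also if $\theta\le6$ and $\theta_1\le\theta-1/2$. Assume that neither condition holds; in particular $g(1/\theta_1)<1$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
g(1/\theta_1)\ge g_0-\sqrt{\frac{\theta^2+1-g_0^2}{\theta_1^2-1}},\qquad
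g(1/\theta_1)\ge g_0+\frac{g_1}{\theta_1}-\frac{\theta}{\theta_1\sqrt{\theta_1^2-1}} .
\end{equation}

\paragraph{Case 1.}
Suppose $g_0=1$. If $g_1>3$, then $\theta>3$, and the second inequality in \eqref{eq:cs} gives $g(1/\theta_1)>1$. So $g_1\le\min(\theta,3)$. Now $\nu-b$ vanishes at $0$, so it is of the first kind, with measure $\theta+g_1$. Its height is at most $2\theta+2\min(\theta,3)\le h(\nu)-2$.

\paragraph{Case 2.}
Suppose $g_0\ge2$. Since $\theta^2-3\le\frac94\bigl((\theta-\frac12)^2-1\bigr)$, the first inequality in \eqref{eq:cs} rules out $\theta_1>\theta-1/2$. Hence $\theta>6$. Since $\theta^2-8\le4(\theta^2-2\theta)$, the same inequality rules out $g_0\ge3$. So $g_0=2$. For $\theta>6$ we have
\[
\frac{\theta+3}{2\theta}+\frac{\theta}{(\theta-1)\sqrt{\theta^2-2\theta}}<\frac34+\frac14,
\]
so the second inequality forces $2\theta g_1\le-(\theta-1)(\theta+3)$. Then $\nu-b$ takes the value $-1$ at $0$, and
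\[
M(\nu-b)^2=M(1-\theta z-g)^2\le\|1-\theta z-g\|_2^2\le2\theta^2-2+2\theta g_1\le(\theta-1)^2 .
\]
Thus $\mu=-1$ works.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $\nu$ and $\tau$ be admissible, where $\tau$ is not a unit, and $\nu$ is of the second kind if $\tau$ is. Suppose that $2M(\nu)\ge(m+1)M(\tau)+r$ for real numbers $m\ge2$ and $r\ge0$. Then $h(\nu)-h(\tau)$ is at least $r+2m-2$ if $\nu$ is of the first kind, and at least $r+m+1$ if $\nu$ is of the second kind.
\end{lemma}

\begin{proof}
Put $x=M(\tau)$, so that $2M(\nu)-2x\ge(m-1)x+r$. If $\tau$ is of the first kind then $x\ge2$, and both assertions follow. Suppose that $\tau$ is of the second kind. If $x\ge3$ then $(m-1)x\ge m+1$. If $x<3$ then $(m-1)x\ge m-1$, and $4\min(M(\nu),6)\ge4x+2$ because $M(\nu)\ge x+1/2$.
\end{proof}

\subsection{Quotients with positive real part}

Let $H=Y/Z$ with $Z$ stable. A weight $\lambda$ is \textbf{compatible} with $H$ if $Z$ is $\lambda$-positive and $\lambda\ge0$ on the support of $Y$. Then $H$ has an expansion $\sum H_\gamma w^\gamma$ on $\Omega_\lambda$, supported where $\lambda\ge0$, and this expansion does not depend on $\lambda$. For real $\sigma$ (possibly depending on $z$), write $H\succeq\sigma$ if $\Re H\ge\sigma$ on $\Omega_\lambda$.

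The functions $\gamma\mapsto e^{-s|\lambda(\gamma)|}$ are positive definite. So $H\succeq\sigma$ holds exactly when the formal series
\begin{equation}\label{eq:measure}
\sum H_\gamma w^\gamma+\sum\bar H_\gamma w^{-\gamma}-2\sigma
\end{equation}
is the Fourier series of a positive measure on the torus. In particular, \emph{the condition does not depend on the compatible weight}.

For the rest of this subsection, let $V\subseteq\Gamma$ be a sublattice with $\Gamma/V$ torsion-free, and let $\lambda$ be generic. Let $D\in\cO[V]$ be stable and $\lambda$-positive, with constant term $\beta$. The \textbf{rank} of $G\in\cO[\Gamma]$ is the dimension of the span of its support modulo $V$. We record three facts about a $\lambda$-positive $G$ with $G/D\succeq\sigma$.
\begin{itemize}
\item The inequality is preserved if we \textbf{restrict} $G$ to a subgroup $\Lambda\supseteq V$, that is, delete its terms outside $\Lambda$. To see this, average over the annihilator of $\Lambda$.
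\item For a compatible weight $\lambda'$, let $G^{\lambda'}$ be the sum of the terms of $G$ on which $\lambda'$ vanishes. Letting $s\to\infty$ in $\Omega_{\lambda'}$ gives
\begin{equation}\label{eq:initial}
\Re(G^{\lambda'}/\beta)\ge\sigma\quad\text{on the torus.}
\end{equation}
\item On the span of $V$ and the support of $G$, the compatible weights that agree with $\lambda$ on $V$ form a polyhedron containing no line. If $\lambda'$ is a vertex of it, then $G^{\lambda'}$ has the same rank as $G$. We call such a $\lambda'$ a \textbf{vertex weight}.
\end{itemize}

We iterate the following theorem in the manner of Bonnice and Edelstein \cite{BE67}. It is trivial for $r\le2$.

\begin{theorem}[Hansen \cite{Han65}]\label{thm:hansen}
Let $X$ be a finite set of nonzero vectors spanning $\R^r$, with $r\ge1$. There are a subspace $U$ of dimension $\max(r-2,0)$ and a line $L\not\subseteq U$, each spanned by elements of $X$, such that $X\cap(U+L)\subseteq U\cup L$.
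\end{theorem}

When $r=2$ we also use the following observation. Choose $p,q\in X$ with $|\det(p,q)|$ maximal. Then, after a change of the sign of $q$ if necessary,
\begin{equation}\label{eq:hexagon}
X\cap(\Z p+\Z q)\subseteq\{\pm p,\ \pm q,\ \pm(p+q)\}.
\end{equation}

\begin{lemma}\label{lem:trig}
Let $c=\sum c_\gamma w^\gamma$ be a complex Laurent polynomial of dimension $e\ge1$ that is nonnegative on the torus. Then $c_0\ge|c_{\gamma_0}|+\dots+|c_{\gamma_e}|$ for some nonzero elements $\gamma_i$ of the support. These need not be distinct, and they depend only on the support.
\end{lemma}

\begin{proof}
Restriction to a subgroup preserves nonnegativity. If $e=1$, restrict to $\Z p$, where $p$ is a longest element of the support. This gives $c_0\ge2|c_p|$.

If $e=2$, restrict as in \eqref{eq:hexagon}. If $c_{p+q}=0$ then $c_0\ge2|c_p|+2|c_q|$. Otherwise, choose $w$ so that the terms indexed by $p$, $q$ and $p+q$ all have argument within $\pi/3$ of $\pi$. This gives $c_0\ge|c_p|+|c_q|+|c_{p+q}|$.

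If $e\ge3$, apply Theorem~\ref{thm:hansen} and restrict to $(\Gamma\cap U)+\Z p$, where $p$ is a longest element of the support on $L$. We find that the restriction of $c$ to $U$ is at least $2|c_p|$ everywhere, and we conclude by induction.
\end{proof}

\begin{lemma}\label{lem:reduce}
Let $G$ be $\lambda$-positive of rank $r\ge1$, with admissible constant term, and suppose that $G/D\succeq\sigma>0$. Then there is a $\lambda$-positive $G'$ of rank $\max(r-2,0)$, with admissible constant term, such that $G'/D\succeq\sigma$ and $h(G'_0)\le h(G_0)-2$. If $G_0$ is of the first kind then so is $G_0'$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:hansen} to the nonzero images of the support in $\Gamma/V$, and let $\Lambda\subseteq\Gamma$ be the preimage of $U$. Choose a longest image on $L$. Among the elements of the support with that image, let $p$ have the least weight, and put $v=w^p$. The restriction of $G$ to $\Lambda\oplus\Z p$ has the form
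\begin{equation}\label{eq:three}
G^\circ+vY+v^{-1}Y',\qquad G^\circ\in\cO[\Lambda],\quad Y,Y'\in\cO[V].
\end{equation}
Here $Y$ is $\lambda$-positive, with constant term $b$ say, and $\lambda>0$ on the support of $Y'$. So the weight equal to $\lambda$ on $\Lambda$ and to $0$ at $p$ is compatible, and \eqref{eq:initial} gives $|b|<|G_0|$. Take $\mu$ from Lemma~\ref{lem:euclid}, and obtain $G'$ by putting $v=\mu$ in \eqref{eq:three}.
\end{proof}

We call the passage from $G$ to $G'$ a \textbf{reduction}.

\subsection{Interlacing and cyclotomic poles}\label{sec:poles}

Let $Q$ be strict of dimension $k\ge1$, with admissible constant term $\nu$. Fix a generic weight $\lambda$ for which $Q$ is positive. Let $\delta$ be the element of the support of largest weight, and put $Q^*=w^\delta\bar Q$.

For integer weights close to the ray of $\lambda$, the slices of $Q^*/Q$ are finite Blaschke products. Since $Q$ is strict, $Q^*/Q$ is not constant. Hence $|Q^*|<|Q|$ on $\Omega_\lambda$ and $|Q^*_0|<|\nu|$. Take $\mu$ from Lemma~\ref{lem:euclid}, applied with $b=Q_0^*$, and put
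\[
B=Q+\mu Q^* .
\]
Then $B$ is stable and coprime to $Q$, its constant term $\beta$ has $h(\beta)\le h(\nu)-2$, and $Q/B\succeq1/2$. Also $\bar B=\mu^{-1}w^{-\delta}B$, so $B$ is toral. On almost every slice, the zeros of $B$ are the points where a Blaschke product equals $-1/\mu$. They are therefore simple, and interlace those of $Q-\mu Q^*$ on $\T$. So $B$ has no repeated factor of positive dimension.

Let $V$ be the intersection of $\Gamma$ with the span of the support of the core of $B$. Write $B=DC$, where $C_0=1$ and $C$ is the product of the cyclotomic factors of $B$ that do not lie in $\cO[V]$. Write $D=\kappa D_1$, with $\kappa\in\cO$ and $D_1\in\cO[V]$ primitive, and let $\tau=\beta/\kappa$ be the constant term of $D_1$.

\begin{lemma}\label{lem:poles}
There is a decomposition
\[
\frac QB=\frac GD+\sum_iL_i,\qquad L_i=\sum_{\lambda(\gamma)>0}c_i(\gamma)w^\gamma,
\]
with finitely many terms and the following properties. Each $c_i:\Gamma\to\kappa^{-1}\cO$ is nonzero and positive definite, and its support is a finite union of cosets of an infinite cyclic group $\Z a_i$. Each $L_i$ is a rational function with denominator of the form $1-z^{j_i}w^{a_i}$. The polynomial $G\in\cO[\Gamma]$ is $\lambda$-positive with constant term $\nu$, and
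\[
G/D\succeq\tfrac12\Bigl(1+\sum_ic_i(0)\Bigr).
\]
\end{lemma}

\begin{proof}
As $C$ has no repeated factor, it divides a product $\prod(1-x_i)$ with $x_i=z^{j_i}w^{a_i}$, where $\lambda(a_i)>0$, $a_i\notin V$, and no two of the vectors $(j_i,a_i)$ are proportional. We remove these binomials one at a time. So suppose that
\[
H=\frac{Y}{(1-x)DC'}\succeq\sigma,
\]
where $x=z^jw^a$ is one of the $x_i$, the polynomial $C'$ is a product of other binomials, and $Y\in\cO[\Gamma]$ is $\lambda$-positive with constant term $\nu$.

Let $X$ be the subset $x=1$ of the torus, with its normalised Haar measure $dX$. The polynomial $DC'$ does not vanish identically on any component of $X$. Put $c=Y/(DC')$ on $X$. For an integer weight $\ell$ close to the ray of $\lambda$, the measure \eqref{eq:measure} is the average of the Herglotz measures of the slices of $2(H-\sigma)$. Each slice meets $X$ at $\ell(a)$ values of $t$, and where $DC'\ne0$ its measure has an atom of mass $c/\ell(a)$ there. Hence $c\ge0$, and the measure \eqref{eq:measure} dominates $c\,dX$.

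In particular $c$ is integrable on $X$. On each component of $X$, the polynomial $D$ remains toral, because $V\cap\Z a=0$. Each factor of $C'$ is toral or constant there. By Lemma~\ref{lem:toral}, $c$ is an element of $\C[\Gamma]/(1-x)$. It is the unique solution in this ring of
\[
D_1C'\cdot\kappa c=Y,
\]
so its coefficients lie in $\Q(z)$.

Let $\pi$ be a prime of $\cO$, and put $A=(\cO/\pi)[\Gamma]/(1-x)$. Since $A$ is free over the domain $(\cO/\pi)[V]$ and $D_1$ is primitive, $D_1$ is not a zero divisor in $A$. For the same reason, neither is a factor $1-x_i$ of $C'$ with $a_i$ not parallel to $a$. If $a_i$ is parallel to $a$, then in $A$ a power of $x_i$ equals $z^e$ with $e\ne0$, so $1-x_i$ divides the unit $1-z^e$. Thus $\pi$ does not occur in the denominator of $\kappa c$. So $\kappa c$ has coefficients in $\cO$.

Let $\sum c(\gamma)w^\gamma=c\sum_{n\in\Z}x^n$ be the Fourier series of $c\,dX$, and let $L$ be its part of positive weight. Then $(1-x)L$ is a Laurent polynomial congruent to $c$ modulo $1-x$. Hence $H-L=Y'/(DC')$, where $Y'\in\cO[\Gamma]$ is $\lambda$-positive with constant term $\nu$. Subtracting $c\,dX$ from \eqref{eq:measure} gives $H-L\succeq\sigma+c(0)/2$. We repeat this process, discarding any $c$ that is zero.
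\end{proof}

Put $\sigma=\frac12(1+\sum c_i(0))$. Let $d=\rho(B)$ be the rank of $V$, let $r$ be the rank of $G$, let $m_i\ge1$ be the dimension of the span of the support of $c_i$, and put $m=\sum m_i$.

\begin{corollary}\label{cor:count}
We have $k\le d+m+r$ and
\begin{equation}\label{eq:count}
2M(\nu)\ge(m+1)M(\tau)+r .
\end{equation}
The inequality \eqref{eq:count} is strict if $d\ge1$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:poles}, $Q/B$ is a rational function of the monomials in a sublattice of rank at most $d+m+r$. Since $Q$ and $B$ are coprime, $k\le d+m+r$.

Choose $m_i-1$ elements of the support of $c_i$ that are linearly independent modulo $a_i$. On the subgroup they generate, $c_i$ is finitely supported, and it gives a nonnegative polynomial of dimension $m_i-1$. By Lemma~\ref{lem:trig} and \eqref{eq:super}, $M(\kappa c_i(0))\ge m_i$. (When $m_i=1$ this holds because $c_i(0)\neq0$.)

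If $r\ge1$, take a vertex weight $\lambda'$ and apply Lemma~\ref{lem:trig} to $2\Re(G^{\lambda'}/\beta)-2\sigma$. We obtain
\[
2|\nu|\ge|\beta|+|\tau|\sum_i|\kappa c_i(0)|+\sum_{j=0}^r|G_{\gamma_j}|,
\]
where the $G_{\gamma_j}$ are nonzero elements of $\cO$. Since $M(\beta)\ge M(\tau)$, \eqref{eq:super} gives \eqref{eq:count} with $r+1$ in place of $r$.

If $r=0$, the displayed inequality holds without its last sum. By the minimum principle it is strict unless $G/D$ is constant. In that event the denominator of $Q/B$ has only cyclotomic factors, so $d=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:dim}}

We argue by induction, and assume both parts for constant terms of height at most $h(\nu)-2$.

It is enough to prove (1), for all heights up to $h(\nu)$. Indeed, let $P_1,\dots,P_n$ be the irreducible factors of positive dimension of the core of $P$. Their constant terms $\nu_j$ are non-units whose product divides $\nu$, so $\sum h(\nu_j)\le h(\nu)$. By Lemma~\ref{lem:face}(2), the part of $P_j$ on a facet through $0$ is strict of dimension $\dim P_j-1$. So (1) gives $\dim P_j\le h(\nu_j)$, and (2) follows.

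Let $Q$ be strict of dimension $k$ with constant term $\nu$. We may assume that $k\ge1$, and we use the notation of Section~\ref{sec:poles}. By Corollary~\ref{cor:count}, it suffices to show that
\begin{equation}\label{eq:goal}
h(\nu)\ge d+m+r+1 .
\end{equation}
If $d=0$, this follows from \eqref{eq:count}. So let $d\ge1$. Then $\tau$ is not a unit, and the inductive hypothesis for $D_1$ gives
\begin{equation}\label{eq:d}
d\le h(\tau)\le h(\beta)\le h(\nu)-2 .
\end{equation}
This proves \eqref{eq:goal} when $m\le1$ and $r=0$. In the remaining cases we apply Lemma~\ref{lem:gap} to $\tau$ and an element from which $\beta$ arises by Lemma~\ref{lem:euclid}, so its hypothesis on kinds is always satisfied.

\subsubsection{The case $m\ge2$}
If $\nu$ is of the second kind, then \eqref{eq:goal} follows from \eqref{eq:count}, Lemma~\ref{lem:gap} and \eqref{eq:d}. If $\nu$ is of the first kind, then \eqref{eq:count} is a strict inequality between integers, so it holds with $r+1$ in place of $r$. Hence $h(\nu)-h(\tau)\ge r+2m-1\ge r+m+1$.

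\subsubsection{The case $m=1$ and $r\ge1$}
Here $\sigma=(1+c)/2$, where $c=c_1(0)>0$ and $cD\in\cO[V]$. Apply $\lceil r/2\rceil$ reductions to $G$, obtaining $G'\in\cO[V]$ with $h(G'_0)\le h(\nu)-2\lceil r/2\rceil$.

\paragraph{Case 1.}
Suppose $G'\ne D$ or $c\ne1$. In two new variables, put
\[
P=G'+u(G'-D)+x(G'-cD)+ux\bigl(G'-(1+c)D\bigr).
\]
Then
\[
\frac{P}{(1+u)(1+x)D}=\frac{G'}D-\frac u{1+u}-\frac{cx}{1+x}
\]
has positive real part for $u,x\in\D$ and $w\in\Omega_\lambda$. So $P$ is stable, with constant term $G_0'$. We show that $\rho(P)=d+2$, which gives \eqref{eq:goal} by induction.

At most one of the four coefficients of $P$ in $u$ and $x$ vanishes, and their determinant is $-cD^2\ne0$. The second fact excludes a factor that involves just one of $u$ and $x$. The first excludes a cyclotomic factor that involves both, since such a factor has collinear support. So the product $C'$ of the cyclotomic factors of $P$ lies in $\cO[V]$, and it divides $G'$ and $D$.

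Let $\ell$ be a weight that is constant on the support of $P/C'$. After division by $C'$, the polynomials $G'$, $G'-D$ and $G'-(1+c)D$ are $\ell$-homogeneous. They satisfy a linear relation with nonzero coefficients, so the nonzero ones have the same degree. Hence $D/C'$ is homogeneous, and $\ell$ vanishes on $V$. As three coefficients of $P$ are nonzero, $\ell=0$. Thus $\rho(P)=d+2$.

\paragraph{Case 2.}
Suppose $G'=D$ and $c=1$. Consider the last reduction, with $v$ rescaled so that $\mu=-1$. The polynomial \eqref{eq:three} equals $D+(1+v)(Y+Y'/v)$, and its constant term $\nu_1=\beta+b$ satisfies $h(\nu_1)\le h(\nu)-r+2$. For $v\in\T$ and $w\in\Omega_\lambda$ we have
\[
\Re\bigl((1+v)(Y+Y'/v)/D\bigr)\ge0 .
\]
The left side vanishes at $v=-1$, and so does its derivative along $\T$. Hence $(Y-Y')/D$ is real on $\Omega_\lambda$. It is holomorphic on each curve $\xi e^{-s\lambda}$ with $\Re s>0$, so it equals the constant $b/\beta$. Since $D_1$ is primitive, $b/\tau\in\cO$. Also $b/\beta\ge0$, because $\Re(\nu_1/\beta)\ge1$. Therefore $M(\nu_1)\ge M(\beta)+M(b)\ge2M(\tau)$. Lemma~\ref{lem:gap}, with $3$ in place of $m$, gives $h(\nu_1)\ge d+4$, and \eqref{eq:goal} follows.

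\subsubsection{The case $m=0$ and $r\ge1$}
Here $\sigma=1/2$. Suppose that $G'\in\cO[V]$ is $\lambda$-positive, that $G'/D\succeq1/2$, and that $G_0'$ is admissible of height at most $h(\nu)-2$. Then $|G'-D|\le|G'|$ on $\Omega_\lambda$, so
\begin{equation}\label{eq:P}
P=G'+u(G'-D)
\end{equation}
is stable. At $u=-1$ it becomes $D$, while its cyclotomic factors become products of cyclotomic polynomials and elements of $\cO$. Hence, by induction,
\begin{equation}\label{eq:retain}
d\le\rho(P)\le h(G'_0).
\end{equation}

If $r$ is odd, then $(r+1)/2$ reductions and \eqref{eq:retain} give \eqref{eq:goal}. If $r$ is even, make $(r-2)/2$ reductions and call the result $G$ again. It has rank $2$, and its constant term $\nu_1$ satisfies $h(\nu_1)\le h(\nu)-r+2$. It remains to obtain a contradiction from the assumption
\begin{equation}\label{eq:false}
h(\nu_1)<d+3 .
\end{equation}
We restrict $G$ so that its support modulo $V$ is as in \eqref{eq:hexagon}.

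\begin{claim}\label{clm:shape}
There are monomials $x,y$, independent modulo $V$, such that
\[
G=G'+(1+x)(1+y)\bigl(Y+Y'/(xy)\bigr),\qquad G',Y,Y'\in\cO[V].
\]
Here $Y$ is $\lambda$-positive, with constant term $b$ say, and $\lambda>0$ on the support of $Y'$. Also $G'$ is $\lambda$-positive, $G'/D\succeq1/2$, and $\nu'=G'_0=\nu_1-b$ is admissible with $h(\nu')\le h(\nu_1)-2$.
\end{claim}

Take a vertex weight $\lambda'$. As $\lambda$ is generic and $G$ is $\lambda$-positive, no two nonconstant terms of $G^{\lambda'}$ have equal or opposite exponents modulo $V$. So there are two or three such terms. If there are three, then a signed sum of their exponents lies in $V$ and has weight $0$, so one exponent is the sum of the other two. Thus
\[
G^{\lambda'}=\nu_1+b_1x+b_2y+b_3xy,\qquad b_1b_2\ne0,
\]
where the exponents of $x$ and $y$ form a basis of the restricted lattice modulo $V$. By \eqref{eq:initial} and Lemma~\ref{lem:euclid}, we may rescale $x$ and $y$ by monomials $\pm z^j$ so that $\nu_1-b_1$ and $\nu_1-b_2$ both have height at most $h(\nu_1)-2$.

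The polynomial $G|_{x=-1}$ has constant term $\nu_1-b_1$. It is positive for a generic weight that equals $\lambda$ on $V$ and is small and positive on $y$, and $G|_{x=-1}/D\succeq1/2$. If it had rank $1$, then one more reduction and \eqref{eq:retain} would give $d\le h(\nu_1)-4$, contrary to \eqref{eq:false}. So it lies in $\cO[V]$, and likewise so does $G|_{y=-1}$. Both therefore equal $G'=G|_{x=y=-1}$, and $(1+x)(1+y)$ divides $G-G'$. In particular $b_1=b_2=b_3$. So the exponents in \eqref{eq:hexagon} are those of $x^{\pm1}$, $y^{\pm1}$ and $(xy)^{\pm1}$, and the quotient has the stated form. This proves Claim~\ref{clm:shape}.

\begin{claim}\label{clm:E}
We have $\nu'=\beta$, and $E=2G'-D$ satisfies $\rho(E)=d$.
\end{claim}

Form $P$ as in \eqref{eq:P}, and let $R$ be its core. By \eqref{eq:retain} and \eqref{eq:false}, $\dim R=d$. Since $R|_{u=-1}$ also has dimension $d$, forgetting the exponent of $u$ is injective on the span of the support of $R$. So the part of $P$ that involves only $u$, namely $\nu'+u(\nu'-\beta)$, is an element of $\cO$ times the cyclotomic factors of $P$ that lie in $\cO[u]$.

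If there were such a factor, then $|\nu'-\beta|=|\nu'|$, that is, $\Re(\nu'/\beta)=1/2$. By \eqref{eq:initial}, $\Re\bigl(b(1+x)(1+y)/\beta\bigr)$ would then be nonnegative on the torus, which it is not. So there is no such factor, and $\nu'=\beta$. Finally, $E=P|_{u=1}$ is nonzero and divisible by $R|_{u=1}$, which differs from $R$ only by an injective relabelling of exponents. This proves Claim~\ref{clm:E}.

For $x=y\in\T$ we have $2G-D=E+tY+\bar tY'$, where $t=2(1+x)^2$. The convex hull of these values of $t$ contains $\T$, because the choice $x=e^{2i\alpha/3}$ gives $\Re(e^{-i\alpha}t)=8\cos^3(\alpha/3)\ge1$ for $|\alpha|\le\pi$. Hence, in a new variable $v$, the polynomial
\[
W=E+vY+v^{-1}Y'
\]
satisfies $W/D\succeq0$. Its constant term is $\beta$. Giving $v$ a small positive weight, we see from the minimum principle and Lemma~\ref{lem:stable} that $W$ is stable. By induction and \eqref{eq:false}, $\rho(W)\le h(\nu')<d+1$. As $\rho(E)=d$ and $Y\ne0$, some cyclotomic factor $\Phi$ of $W$ must involve $v$.

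Now give $v$ the weight that makes $\Phi$ homogeneous, keeping $\lambda$ on $V$. Then $\Phi$ divides the part of $W$ of least weight. That part has at least two terms, so it is $\beta+bv$ or $\beta+b'w^\gamma v^{-1}$, where $b'w^\gamma$ is the lowest term of $Y'$. Thus $b$ or $b'$ has modulus $|\beta|$.

Finally, consider
\[
G|_{y=1}=G'+2(1+x)Y+2(1+x^{-1})Y',
\]
whose constant term is $\beta+2b$. Apply \eqref{eq:initial}, giving $x$ the weight $0$ or $\lambda(\gamma)$ respectively. We get $\Re(1+2b/\beta)-2\ge1/2$. So $\Re(b/\beta)\ge3/4$, and
\[
M(\nu_1)=M(\beta+b)\ge\tfrac74M(\beta)\ge\tfrac74M(\tau).
\]
Lemma~\ref{lem:gap}, with $5/2$ in place of $m$, gives $h(\nu_1)\ge h(\tau)+3\ge d+3$. This contradicts \eqref{eq:false}, and completes the proof of Proposition~\ref{pro:dim}. \qed

\end{document}
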